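# A Canonical SUSY Les Houches Format with Simultaneous CP, R-Parity and Flavour Violation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The second SUSY Les Houches Accord treats CP violation and R-parity violation as alternatives, and admits a gauge singlet only when CP, R-parity and flavour are conserved. We extend it to the minimal supersymmetric standard model with any number $n$ of singlets and with all three symmetries broken. Under explicit non-degeneracy assumptions, we prove that files correspond one-to-one to models modulo field redefinitions, that the Lagrangian follows from the file in closed form, and that the file is real exactly when CP is conserved. Our convention is continuous on each of $105+7n+n(n+1)(n+5)/3$ subsets of parameter space. We prove that no unambiguous convention, in any basis, can manage with fewer.

## 1 Introduction

A study of a supersymmetric (SUSY) model usually passes through several programs, which must agree on the meaning of the numbers they exchange. Signs and normalisations are only part of the problem. Fields can be rotated, rephased and shifted, so very different lists of couplings may describe the same physics.

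The SUSY Les Houches Accord [1] fixed conventions for the minimal supersymmetric standard model (MSSM) with real parameters. Its successor, SLHA2 [2], added flavour violation, R-parity violation (RPV), CP violation (CPV) and the model with one singlet (NMSSM). It does not combine CPV with RPV, and its NMSSM conserves CP, R-parity and flavour. Related work falls into four groups.

- **Formats.** Later proposals cover flavour observables [3] and see-saw models [4], and model generators write complex parameter blocks for general Lagrangians [5]. These transmit couplings without selecting one list among the equivalent ones.
- **Bases.** The single-VEV parametrisation [6] and its refinement in the scalar sector [7] remove the Higgs–lepton rotations of the RPV MSSM. Because leptons mix with charginos, their Yukawa couplings are obtained from the masses by numerical integration [6] or by iteration [8].
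- **Invariants.** Basis-independent measures of RPV are given in [9]. Invariant conditions for CP conservation are known for the MSSM and its see-saw extension [10].
- **Canonical forms.** Integer normal forms have been used to find rephasing symmetries [11], and invariants and sections of torus actions [12]. Continuous canonical forms are known to be impossible for several group actions [13].

Here we give one format for the MSSM with $n$ singlets and general complex couplings. This field content includes the NMSSM, right-handed neutrinos and the $\mu\nu$SSM [14]. To our knowledge, the one-to-one correspondence in this generality, the exact solution of the lepton sector, and the optimal number of continuous cases are new.

We use the signs and normalisations of SLHA2. All couplings are $\overline{\rm DR}$ parameters at one scale $Q$. Masses and vacuum expectation values (VEVs) are those of the tree-level Lagrangian built from them. Gauge $\theta$ angles and additive constants are ignored.

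## 2 Extensions of SLHA2

Adding blocks of imaginary parts to SLHA2 would not give an unambiguous format, for two reasons.

First, different files can describe the same model. The RPV blocks leave the rotations between $H_1$ and $L_i$ free, and the NMSSM blocks leave two singlet shifts free.

Second, if the RPV conventions are taken literally, different models can share an input file. The first index of $\hat\lambda'_{ijk}$ refers to neutrino mass eigenstates, but the lepton mixing matrix is not an input. Take flavour-universal soft terms, and let the only RPV coupling at the input scale be $\lambda'_{i33}$, with $i=e$, $\mu$ or $\tau$. The other two lepton numbers are exact, so only $\nu_i$ acquires a mass and it becomes the third mass eigenstate. In all three cases the input consists of $\hat\lambda'_{333}$ alone, although a different lepton number is violated in each.

By a *model* we mean a set of couplings together with an electrically neutral, colour-preserving stationary point of the potential. Two models are *equivalent* if they are related by the redefinitions of section 4.1. A model *conserves CP* if it is equivalent to its complex conjugate. This allows generalised CP transformations, and counts spontaneous breaking as a violation.

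We call a model *admissible* if the following hold.

- **A1.** $M_3$, the VEV of $H_2$, and at least one VEV among $H_1,L_i$ are non-zero.
- **A2.** The up-quark, down-quark and charged-lepton masses are non-zero and distinct within each sector, and $V_{ud}V_{us}V_{cb}V_{tb}\ne0$.
- **A3.** Both singular values of the wino–higgsino block $C$ in eq. (7) exceed $m_\tau$.
- **A4.** The singlet soft mass matrix $m_S^2$ has distinct eigenvalues. This is no restriction for $n\le1$.

Subject to these conditions, any couplings may vanish.

A *convention* assigns to each admissible model an equivalent model that depends only on the equivalence class. It has $k$ *cases* if the classes can be divided into $k$ sets on each of which the assignment is continuous. The sets may be arbitrary.

**Theorem.** *The format of section 4 has the following properties for every $n\ge0$.*

*(a) Every admissible model has exactly one file. Two models have the same file if and only if they are equivalent.*

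*(b) Every list of entries in the range given in section 4.6 is the file of an admissible model. Its couplings are given in closed form by eqs. (4), (5), (8) and (9).*

*(c) An admissible model conserves CP if and only if its file is real.*

*(d) The resulting convention has $P+1$ cases, where*
$$P=104+7n+\tfrac13\,n(n+1)(n+5),\tag{1}$$
*and no convention has fewer.*

Parts (a)–(c) are proved in section 4 and part (d) in section 5.

## 3 Model Selection

Two switches are added to those of SLHA2.

**`BLOCK MODSEL`**

- `31` : (Default = `0`) Number $n$ of gauge-singlet chiral superfields.
- `32` : (Default = `0`) Parameter format.
  - `0` : SLHA2.
  - `1` : Canonical. The blocks of section 4.6 are used, and switches `4`, `5` and `6` may be combined freely.

Existing files therefore keep their meaning.

## 4 The General Model

### 4.1 Conventions

Write $\mathcal L_\alpha=(H_1,L_1,L_2,L_3)$ with $\alpha=0,\dots,3$, and let $p,q,r$ label singlets. Repeated indices are summed. The superpotential is
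$$
\begin{aligned}
W={}&\epsilon_{ab}\Big[\tfrac12\lambda_{\alpha\beta k}\mathcal L_\alpha^a\mathcal L_\beta^b\bar E_k+\lambda'_{\alpha jk}\mathcal L_\alpha^aQ_j^b\bar D_k+(Y_U)_{ij}H_2^bQ_i^a\bar U_j-(\mu_\alpha+h_{\alpha p}S_p)\mathcal L_\alpha^aH_2^b\Big]\\
&+\tfrac12\lambda''_{ijk}\epsilon_{xyz}\bar U_i^x\bar D_j^y\bar D_k^z+\xi^F_pS_p+\tfrac12\mu'_{pq}S_pS_q+\tfrac13\kappa^S_{pqr}S_pS_qS_r .
\end{aligned}\tag{2}
$$
In SLHA2 notation, $\lambda_{0ij}=(Y_E)_{ij}$, $\lambda'_{0ij}=(Y_D)_{ij}$, $\mu_0=\mu$ and $\mu_i=\kappa_i$.

The soft terms consist of gaugino masses $M_a$, Hermitian scalar masses, and $A+{\rm h.c.}$ The scalar masses include $\tilde{\mathcal L}_\alpha^\dagger m^2_{\alpha\beta}\tilde{\mathcal L}_\beta$ and $S^\dagger m_S^2S$. The polynomial $A$ is obtained from $W$ by
$$(\lambda,\lambda',Y_U,\lambda'',\mu_\alpha,h,\xi^F,\mu',\kappa^S)\to(T,T',T_U,T'',D_\alpha,T^h,\xi^S,m_S'^2,T^S).$$

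The following redefinitions generate the equivalence of models.

1. **Rotations.** These are the unitary transformations of $\mathcal L,H_2,Q,\bar U,\bar D,\bar E,S$, and the R rotation $W\to e^{i\vartheta}W$, $M_a\to e^{-i\vartheta}M_a$. They form a compact group $\mathcal K$. We write $U_\Phi$ for the matrix acting on a superpotential index of type $\Phi$.
2. **Constant shifts** $S_p\to S_p+s_p$, familiar from the general NMSSM [15].
3. **Auxiliary-field shifts** $W\to W-f_pS_p$, $A\to A+f_p^*\,\partial W/\partial S_p$. Expanding $|\partial W/\partial S_p-f_p|^2$ shows that the Lagrangian changes only by a constant.

The shifts commute with each other, and conjugating a shift by a rotation gives another shift. Every redefinition is therefore a shift followed by an element of $\mathcal K$.

### 4.2 The vacuum and the singlet sector

Exactly one shift gives $\langle S_p\rangle=\xi^F_p=0$: take $s=\langle S\rangle$, and then take $f$ equal to the resulting $\xi^F$. This shift depends continuously on the model. We next use $\mathcal K$ to reach the single-VEV basis [6], with
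$$
\langle\mathcal L^0_\alpha\rangle=x_1\delta_{\alpha0},\quad \langle H_2^0\rangle=x_2,\quad x_{1,2}\equiv v_{1,2}/\sqrt2>0,\quad M_3>0,\tag{3}
$$
and with $m_S^2$ diagonal and increasing. By A1 and A4, only the five $U(3)$ flavour rotations and the $n$ singlet phases remain free.

At this point the first derivatives of $W$ with respect to $\mathcal L^0_\alpha$, $H_2^0$ and $S_p$ are $-\mu_\alpha x_2$, $-\mu_0x_1$ and $-h_{0p}x_1x_2$. The others vanish. The neutral D-term potential is $\frac18(g^2+g'^2)(|H_2^0|^2-\sum_\alpha|\mathcal L^0_\alpha|^2)^2$. With $\Delta=\frac14(g^2+g'^2)(x_1^2-x_2^2)$, stationarity in these three sets of fields is equivalent to
$$
\begin{aligned}
D_\alpha&=\frac{x_1}{x_2}\left[m^2_{0\alpha}+\mu_0^*\mu_\alpha+x_2^2h_{0p}^*h_{\alpha p}+\Delta\,\delta_{\alpha0}\right],\\
m_{H_2}^2&=\frac{x_1}{x_2}D_0-\mu_\alpha^*\mu_\alpha-x_1^2h_{0p}^*h_{0p}+\Delta,\\
\xi^S_p&=x_1x_2\left(T^h_{0p}+\mu'_{pq}h_{0q}^*\right)-x_2^2\mu_\alpha^*h_{\alpha p}-x_1^2\mu_0^*h_{0p}.
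\end{aligned}\tag{4}
$$
Charged and coloured directions are stationary by gauge invariance. Since $D_0$ comes out real, so does $m_{H_2}^2$. Equations (4) thus place no constraint on the quantities on their right-hand sides.

For the real, R-parity conserving NMSSM, ten Higgs-sector parameters remain besides $m_Z$. They are $\tan\beta$, $\mu$, $m_{H_1}^2$, $m_S^2$, $h_{01}$, $T^h_{01}$, $\mu'$, $m_S'^2$, $\kappa^S$ and $T^S$. The twelve of SLHA2 include the two shifts.

### 4.3 The quark sector

Singular value decompositions bring the Yukawa matrices to the form
$$
Y_D={\rm diag}(m_d,m_s,m_b)/x_1,\qquad Y_U=V_{\rm CKM}^T\,{\rm diag}(m_u,m_c,m_t)/x_2 .\tag{5}
$$
By A2, the remaining freedom is a six-dimensional torus acting by $V_{ij}\to e^{i(b_j-a_i)}V_{ij}$. We impose the phase conditions of the standard parametrisation (see, e.g., [16]):
$$V_{ud},\,V_{us},\,V_{cb},\,V_{tb}>0,\qquad\det V_{\rm CKM}=1 .\tag{6}$$

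A rephasing preserves these five phases exactly when $b_1=b_2=a_1$, $b_3=a_2=a_3$ and $\sum b_j=\sum a_i$, all modulo $2\pi$. This forces all six angles to be equal. The homomorphism from the six angles to the five phases therefore has a circle as its kernel, and so is onto. Hence (6) can always be reached, and it leaves only baryon number free.

### 4.4 The lepton sector

In the basis (3), with the field ordering of SLHA2, the charged-fermion mass matrix is
$$
\mathcal M=\begin{pmatrix}x_1Y_E&\kappa\, e^\dagger\\0&C\end{pmatrix},\qquad C=\begin{pmatrix}M_2&gx_2\\gx_1&\mu\end{pmatrix},\qquad e=\begin{pmatrix}0\\1\end{pmatrix}.\tag{7}
$$
Let $\hat m={\rm diag}(m_1,m_2,m_3)={\rm diag}(m_e,m_\mu,m_\tau)$ contain its three smallest singular values. Collect the corresponding orthonormal singular vectors in $5\times3$ matrices,
$$\mathcal M\,\Omega_R=\Omega_L\hat m,\qquad\mathcal M^\dagger\Omega_L=\Omega_R\hat m,\qquad\Omega_{L,R}=\begin{pmatrix}X_{L,R}\\ \Theta_{L,R}\end{pmatrix},$$
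where the $X$ are $3\times3$ and the $\Theta$ are $2\times3$.

We do not diagonalise $Y_E$. Instead we require a *polar basis*, in which the singular vectors can be chosen with $X_L$ and $X_R$ Hermitian and positive definite. In such a basis we define $\bar\kappa=X_L\kappa$. Hermitian blocks, and the trading of couplings for masses, are ideas borrowed from the see-saw literature [17].

**Lemma 1.** *For an admissible model, a polar basis exists and is unique up to the three lepton numbers. In it, the $j$-th column of $\Theta_L$ is*
$$(\Theta_L)_j=-\bar\kappa_j^*\,(CC^\dagger-m_j^2)^{-1}Ce\qquad\text{(no sum)},\tag{8}$$
*its operator norm obeys $\|\Theta_L\|<1$, and*
$$
\begin{gathered}
\Theta_R=C^{-1}\Theta_L\hat m,\qquad X_{L,R}=\big(1-\Theta_{L,R}^\dagger\Theta_{L,R}\big)^{1/2},\\
\kappa=X_L^{-1}\bar\kappa,\qquad Y_E=X_L^{-1}\hat m\,X_R/x_1 .
\end{gathered}\tag{9}
$$
*Conversely, take any $0<m_1<m_2<m_3$, any $C$ satisfying A3, and any $\bar\kappa\in\mathbb C^3$ for which (8) gives $\|\Theta_L\|<1$. Then (9) defines a mass matrix in a polar basis with these lepton masses and this $\bar\kappa$.*

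*Proof.* For a non-zero vector $w=(0,y)$, A3 gives $|\mathcal M^\dagger w|=|C^\dagger y|>m_\tau|w|$. Two singular values of $\mathcal M$ therefore exceed $m_\tau$. The three light ones are simple, so each pair of light singular vectors is unique up to a common phase.

If $X_La=0$ with $a\neq0$, then $w=\Omega_La$ has the form $(0,y)$. But $|\mathcal M^\dagger w|=|\hat ma|\le m_\tau|w|$, a contradiction. So $X_L$ is invertible, and $X_L^\dagger X_L=1-\Theta_L^\dagger\Theta_L$ gives $\|\Theta_L\|<1$. The lower block of $\mathcal M\Omega_R=\Omega_L\hat m$ reads
$$C\,\Theta_R=\Theta_L\hat m .\tag{10}$$
With A3 this implies $\|\Theta_R\|<1$, so $X_R$ is invertible too.

Lepton rotations act by $X_L\to U_LX_L$ and $X_R\to U_{\bar E}^*X_R$. By polar decomposition, exactly one rotation makes both matrices positive definite. If the singular vectors are then multiplied by a diagonal phase matrix $\Phi$, positivity is restored only by $U_L=U_{\bar E}^*=\Phi^\dagger$. These rotations are the three lepton numbers, and under them $\bar\kappa$ transforms like $\kappa$. Within a given polar basis, the positive diagonal of $X_L$ fixes the phases of the singular vectors, so $\bar\kappa$ is well defined.

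The two blocks of $\mathcal M^\dagger\Omega_L=\Omega_R\hat m$ are
$$x_1Y_E^\dagger X_L=X_R\hat m,\qquad e\,\bar\kappa^\dagger+C^\dagger\Theta_L=\Theta_R\hat m .\tag{11}$$
Multiplying the second by $C$ and using (10) gives (8). The first, together with (10) and orthonormality, gives (9).

For the converse, (8) and (9) define matrices $\Omega_{L,R}$ with orthonormal columns that satisfy (10) and (11). Put $B=\mathcal M\Omega_R-\Omega_L\hat m$. By (11),
$$\Omega_L^\dagger B=\hat m\,\Omega_R^\dagger\Omega_R-\hat m=0.$$
The lower block of $B$ vanishes by (10), and $X_L$ is invertible, so $B=0$. The $m_j$ are thus singular values of $\mathcal M$. They are the smallest three by the first paragraph of the proof. ∎

The square roots in (9) need only the solution of a quadratic equation, since $\Theta^\dagger\Theta$ has rank at most two. For $\bar\kappa=0$ one recovers the usual diagonal $Y_E$.

The pair $(\hat m,\kappa)$ with diagonal, increasing $Y_E$ would not have given a one-to-one parametrisation. If only $\kappa_3\ne0$, the first two entries of $x_1Y_E$ are masses, and the remaining light mass $m$ obeys
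$$|x_1(Y_E)_{33}|^2=m^2\left[1+|\kappa_3|^2\,e^\dagger(C^\dagger C-m^2)^{-1}e\right].$$
For very large $|\kappa_3|$, both $m=m_\mu$ and $m=m_\tau$ then give increasing diagonal matrices with the correct spectrum.

### 4.5 CP violation and the phase rule

Call a model *reduced* if it satisfies the basis conditions of sections 4.2–4.4. We have shown that every admissible model is equivalent to a reduced one. We have also shown that a redefinition takes a reduced model to a reduced model exactly when it lies in the torus
$$\mathbb T=U(1)_e\times U(1)_\mu\times U(1)_\tau\times U(1)_B\times U(1)^n,$$
of rank $r=4+n$. Its elements are
$$U_L=U_{\bar E}^*={\rm diag}(e^{i\varphi_i}),\qquad U_{\bar U}=U_{\bar D}=U_Q^*=e^{i\varphi_B},\qquad U_S={\rm diag}(e^{i\psi_p}).$$

Let $z\in\mathbb C^N$ list the parameters on which $\mathbb T$ acts non-trivially (Table 2 below). They transform as $z_I\to e^{iw_I\cdot\varphi}z_I$, where $\varphi$ collects all $r$ angles and $w_I\in\mathbb Z^r\setminus\{0\}$.

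Making some fixed couplings positive is not enough, because they may vanish or leave a discrete freedom. We use the lattice of relations among the charges of the non-zero entries,
$$R(z)=\Big\{a\in\mathbb Z^N:\ \sum_Ia_Iw_I=0,\ \ a_I=0\text{ whenever }z_I=0\Big\}.$$
Let $\ell(z)$ be its rank. Define the *core* of $z$ as the set of $I$ with $a_I\neq0$ for some $a\in R(z)$.

Let $w$ be the matrix whose rows are the charges in the core. As in [12], we use a Hermite normal form. The row Hermite normal form of $(w\,|\,1)$ is $(Hw\,|\,H)$ for a unique unimodular integer matrix $H$. The last $\ell$ rows $a^1,\dots,a^\ell$ of $H$ are a basis of $R(z)$. The last $\ell$ columns $b_1,\dots,b_\ell$ of $H^{-1}$ are integer vectors with $a^j\cdot b_k=\delta^j_k$. Extend all these vectors by zero outside the core. The *phase rule* is
$$
u_k=\prod_{I\in\,{\rm core}}\Big(\frac{z_I}{|z_I|}\Big)^{a^k_I},\qquad \hat z_I=|z_I|\prod_{k=1}^{\ell}u_k^{\,b_{k,I}} .\tag{12}
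$$

**Lemma 2.** *The vector $\hat z$ lies in the $\mathbb T$-orbit of $z$ and depends only on that orbit. The map $z\mapsto\hat z$ commutes with complex conjugation. It is continuous on each set on which $\ell(z)$ is constant.*

*Proof.* The moduli, the core and the $u_k$ are $\mathbb T$-invariant. Conjugation preserves the first two and sends $u_k$ to $u_k^*$.

Choose real phases $\theta_I$ for the non-zero $z_I$. Then $\hat z$ has phases $\hat\theta=\sum_k(a^k\cdot\theta)\,b_k$, so $a^j\cdot(\hat\theta-\theta)=0$ for all $j$. The $a^j$ span all real relations among the charges of the non-zero entries. Hence $\hat\theta_I-\theta_I=w_I\cdot\varphi$ for some $\varphi\in\mathbb R^r$, and $\hat z$ is in the orbit of $z$.

Finally, let $z^{(m)}\to z$ with $\ell(z^{(m)})=\ell(z)$. For large $m$, every entry that is non-zero in $z$ is non-zero in $z^{(m)}$, so $R(z)\subseteq R(z^{(m)})$. Each lattice consists of all integer points in its real span, and the ranks agree. The lattices are therefore equal, and so are the cores and the vectors $a^k,b_k$. The core entries have non-zero limits, so (12) converges. ∎

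As an example, let the only non-zero charged entries be $\mu'$ and $\kappa^S$ of a single singlet, with charges 2 and 3. Making $\kappa^S$ positive would leave three values of $\mu'$, two of them complex even when CP is conserved. Rule (12) gives $(|\mu'|u^{-1},\,|\kappa^S|u^{-2})$, where $u$ is the phase factor of $\mu'^3/(\kappa^S)^2$.

### 4.6 Input/Output Blocks

The entries of a reduced model are listed in Tables 1 and 2. Each block carries the scale `Q=...`, and imaginary parts go in blocks with the prefix `IM`. Soft matrices are the hatted ones of SLHA2, evaluated with $V_u=V_{\rm CKM}^\dagger$ and all other rotation matrices equal to one. No index refers to neutrino mass eigenstates.

**Table 1.** Entries invariant under $\mathbb T$, with $101+n$ real parameters in total.

| Block | Content | Real parameters |
|---|---|---|
| `GAUGE` | $g',g,g_3$ | 3 |
| `HMIX` | $\mu,\tan\beta,v$ | 4 |
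| `MSOFT` | $M_1,M_2,M_3,m_{H_1}^2$ | 6 |
| `FERMASS` (new) | running quark and charged-lepton masses | 9 |
| `VCKM` | $V_{\rm CKM}$ | 4 |
| `MSQ2`, `MSU2`, `MSD2` | squark soft masses | 27 |
| `TU`, `TD` | squark trilinears | 36 |
| `MSL2`, `MSE2`, `TE` | diagonal elements | 12 |
| `MSS2` (new) | eigenvalues of $m_S^2$ | $n$ |

**Table 2.** The charged entries $z_I$, with $\varphi_0\equiv0$.

| Block | Content | $w_I\cdot\varphi$ | Number |
|---|---|---|---|
| `MSL2`, `MSE2` | elements $i<j$ | $\varphi_j-\varphi_i$ | 6 |
| `TE` | elements $i\ne j$ | $\varphi_j-\varphi_i$ | 6 |
| `RVKAPPA` | $\bar\kappa_i$ | $\varphi_i$ | 3 |
| `RVM2LH1` | $m^2_{i0}$ | $-\varphi_i$ | 3 |
| `RVLAMLLE`, `RVTLLE` | $\lambda_{ijk},T_{ijk}$, $i<j$ | $\varphi_i+\varphi_j-\varphi_k$ | 18 |
| `RVLAMLQD`, `RVTLQD` | $\lambda'_{ijk},T'_{ijk}$ | $\varphi_i$ | 54 |
| `RVLAMUDD`, `RVTUDD` | $\lambda''_{ijk},T''_{ijk}$, $j<k$ | $3\varphi_B$ | 18 |
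| `SYUK`, `STYUK` (new) | $h_{\alpha p},T^h_{\alpha p}$ | $\varphi_\alpha+\psi_p$ | $8n$ |
| `SMU`, `SBMU` (new) | $\mu'_{pq},(m_S'^2)_{pq}$, $p\le q$ | $\psi_p+\psi_q$ | $n(n+1)$ |
| `SCUB`, `STCUB` (new) | $\kappa^S_{pqr},T^S_{pqr}$, $p\le q\le r$ | $\psi_p+\psi_q+\psi_r$ | $\frac13n(n+1)(n+2)$ |

We call $\bar\kappa_1,\bar\kappa_2,\bar\kappa_3,\lambda''_{323},h_{01},\dots,h_{0n}$ the *reference entries*. Their charges are a basis of the lattice generated by all the $w_I$. For rule (12), the $z_I$ are ordered by block as in Table 2 and lexicographically within a block, except that the reference entries come last.

When no reference entry vanishes, the lower left $\ell\times\ell$ block of $H$ is the identity and the block above it is zero. The rule then simply makes all reference entries real and positive.

The *file* of a model consists of the entries of any equivalent reduced model, with $z$ replaced by $\hat z$. The range of the entries is as follows.

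- The gauge couplings, $v$, $\tan\beta$ and $M_3$ are positive, and the soft mass matrices are Hermitian.
- The fermion masses are positive and strictly increasing in each sector, and the eigenvalues of $m_S^2$ are strictly increasing.
- $V_{\rm CKM}$ is unitary and obeys (6).
- $C$ obeys A3, and the matrix (8) obeys $\|\Theta_L\|<1$.
- $z=\hat z$.

*Proof of parts (a)–(c).* Every coupling of a reduced model is either zero by convention, read directly from the entries, or given by (4), (5), (8) and (9). Conversely, by Lemma 1 and the remark after (4), these formulae turn any entries obeying the first four conditions into an admissible reduced model with those entries. Reduced models thus correspond one-to-one to such lists.

The equivalence classes of admissible models are the $\mathbb T$-orbits of reduced models. By Lemma 2, each orbit contains exactly one point with $z=\hat z$. This proves (a) and (b).

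The complex conjugate of a reduced model is reduced, and has the conjugate entries. By Lemma 2, conjugate models therefore have conjugate files. By (a), a model is equivalent to its conjugate exactly when its file is real. This proves (c). ∎

Summing Table 2 gives $N=108+8n+\frac13n(n+1)(n+5)$, so $N-r$ equals the number $P$ in eq. (1). The number of real parameters is $101+n+2N-r=97+2N$.

| $n$ | $N$ | Real parameters | Cases, $P+1$ |
|---|---|---|---|
| 0 | 108 | 313 | 105 |
| 1 | 120 | 337 | 116 |
| 2 | 138 | 373 | 133 |
| 3 | 164 | 425 | 158 |

As a check, the R-parity conserving MSSM keeps 12 charged entries, whose charges have rank 2. This gives $101+24-2=123$ parameters, which is the known count of 124 without $\theta_{\rm QCD}$ [18].

### 4.7 Particle Mixing

Mixing matrices are derived output and are not part of the file in the Theorem.

The charged fermions keep the blocks `RVUMIX` and `RVVMIX`. Their first three rows are $\Omega_L^T$ and $\Omega_R^\dagger$, which Lemma 1 gives exactly. Squarks and charged scalars keep their SLHA2 blocks, now with complex entries.

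The block `RVNMIX` becomes a unitary matrix of size $7+n$, with the singlinos appended to the SLHA2 basis and all masses non-negative.

The neutral scalars are described by one real $(9+2n)\times(10+2n)$ matrix `GENHMIX` with orthonormal rows. It acts on $\sqrt2$ times the real parts, followed by $\sqrt2$ times the imaginary parts, of $(H_1^0,H_2^0,\tilde\nu_i,S_p)$. The Goldstone boson is omitted.

## 5 The Number of Cases

### 5.1 Upper bound

Since $0\le\ell(z)\le N-r=P$, the value of $\ell$ divides the equivalence classes into $P+1$ sets. Let models $x_m$ converge to an admissible model $x$ within one of these sets. The shift of section 4.2 is continuous, so we may assume that it has been performed.

Choose $g_m\in\mathcal K$ such that $g_mx_m$ is the reduced model described by the file of $x_m$. By compactness, every subsequence has a further subsequence along which $g_m\to g$ and the lepton singular vectors converge. The limit $gx$ is reduced, because A1–A4 and the invertibility of $X_{L,R}$ keep all the required inequalities strict.

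The charged entries of $g_mx_m$ converge to those of $gx$ and obey $z=\hat z$. By Lemma 2, the limit obeys $z=\hat z$ as well. Thus $gx$ is the model described by the file of $x$, whichever subsequence was taken. The convention is therefore continuous on each set.

### 5.2 Lower bound

We use the cup-product method of Schwarz and Smale [19]. A competing convention need not diagonalise any mass matrix, so it is not enough to consider rephasings. We handle general bases with the character
$$\chi=\det U_{\mathcal L}\,\det U_{\bar D}\,\det U_S$$
of the full group $\mathcal K$. On $\mathbb T$, its charge $c$ is the sum of the reference charges.

**Step 1: a compact family of models.** Choose a linear functional on $\mathbb R^r$ that is positive on the reference charges and non-zero on every $w_I$. Wherever it is negative on $w_I$, use $z_I^*$ as the coordinate in place of $z_I$. All charges now lie in an open half-space.

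Since the reference charges form a basis, $c$ can be written as a combination of all the $w_I$ with strictly positive coefficients. For $\varepsilon>0$ put
$$\mathcal Z=\Big\{z\in\mathbb C^N:\ \sum_I|z_I|^2w_I=\varepsilon c\Big\},$$
with entries measured in powers of GeV. This set is compact and $\mathbb T$-invariant, and it shrinks to the origin as $\varepsilon\to0$.

Fix any allowed values of the entries in Table 1, and take $\varepsilon$ so small that $\|\Theta_L\|<1$ on $\mathcal Z$. Section 4 gives a continuous family of admissible reduced models $x(z)$, with $x(tz)=t\,x(z)$ for $t\in\mathbb T$.

We now use the Kempf–Ness theorem for a torus [20]. Under the two conditions just established on the $w_I$ and $c$, it states the following. For some integer $d\geq1$, the monomials $F=(F_0,\dots,F_M)$ in $z$ of charge $dc$ have no common zero on $\mathcal Z$. The map $z\mapsto[F(z)]$ induces a homeomorphism of $\mathcal Z/\mathbb T$ onto an irreducible projective variety $\mathcal Y\subset\mathbb{CP}^M$ of complex dimension $N-r=P$.

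**Step 2: each case trivialises a line bundle.** Let $\Gamma$ be a convention with $k$ cases. Following it by the continuous shift of section 4.2, we may assume that $\Gamma(x(z))=g\,x(z)$ for some $g\in\mathcal K$. Define
$$\zeta(z)=\chi(g)^d\,\frac{F(z)}{|F(z)|}.\tag{13}$$
This vector has three properties.

- *It does not depend on the choice of $g$.* Two choices differ by an element $t$ that fixes $x(z)$. By section 4.5, $t\in\mathbb T$, and $tz=z$. Then $F(z)=F(tz)=\chi(t)^dF(z)$, so $\chi(t)^d=1$.
- *It is $\mathbb T$-invariant.* Under $z\to tz$ we may take $g\to gt^{-1}$, while $F\to\chi(t)^dF$.
- *It is continuous on each case.* Let $z_m\to z$ within a case. Every accumulation point $g$ of the corresponding $g_m\in\mathcal K$ satisfies $g\,x(z)=\Gamma(x(z))$. By compactness and the first property, $\chi(g_m)^d\to\chi(g)^d$.

Thus $\mathcal Y$ is a union of $k$ subsets, on each of which the tautological line bundle has a continuous unit section $\zeta$.

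**Step 3: passage to open sets.** Let $\mathcal A$ be one of these subsets. Write $\Pi_y$ for the orthogonal projector onto the line $y\in\mathcal Y$, and use the distance $\|\Pi_y-\Pi_{y'}\|$. For each $a\in\mathcal A$, choose $0<\delta_a<\frac14$ such that $|\zeta(a')-\zeta(a)|<\frac14$ for all $a'\in\mathcal A$ within distance $2\delta_a$ of $a$.

Let $\mathcal O\supseteq\mathcal A$ be the union of the open balls with centres $a$ and radii $\delta_a$. Take a locally finite partition of unity $\eta_a$ on $\mathcal O$ subordinate to these balls, and put $\tilde\zeta(y)=\sum_a\eta_a(y)\zeta(a)$.

Given $y\in\mathcal O$, let $a_0$ have the largest radius among the $a$ with $\eta_a(y)>0$. All these $a$ lie within $2\delta_{a_0}$ of $a_0$, so $|\tilde\zeta(y)-\zeta(a_0)|<\frac14$. Also $|\Pi_y\zeta(a_0)-\zeta(a_0)|<\frac14$. Hence $|\Pi_y\tilde\zeta(y)|>\frac12$, and the bundle is trivial over the open set $\mathcal O$.

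**Step 4: the cup product.** Let $\omega\in H^2(\mathcal Y;\mathbb Z)$ be the hyperplane class, which is minus the first Chern class of the tautological bundle. It vanishes on each of the $k$ open sets $\mathcal O_j$, so it lifts to each $H^2(\mathcal Y,\mathcal O_j)$. The product of the lifts lies in $H^{2k}(\mathcal Y,\bigcup_j\mathcal O_j)=0$. Therefore $\omega^k=0$.

On the other hand, $\omega^P$ evaluated on the fundamental class of $\mathcal Y$ is the degree of $\mathcal Y$, which is positive. So $k\ge P+1$, and part (d) is proved. ∎

Since $\varepsilon$ is arbitrarily small, upper limits on the entries of Table 2 do not lower the count, however tight they are. Exact symmetries do lower it. Imposing baryon number removes 18 entries and one reference charge, and the same proof without the factor $\det U_{\bar D}$ gives $P-16$ cases.

The argument also applies beyond SUSY. For any $N$ complex couplings with non-zero rephasing charges of rank $r$, an optimal phase convention has exactly $N-r+1$ cases. Lemma 2 gives the upper bound. For the lower bound, take $\mathcal K=\mathbb T$ and $c=\sum_Iw_I$ after the conjugations of Step 1.

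## 6 Conclusion and Outlook

The restrictions of SLHA2 on combining CP violation, R-parity violation, flavour violation and singlets can all be lifted together. For admissible models, the resulting file decides both equivalence and CP conservation, and it returns the Lagrangian without iteration. Its number of continuous cases is the smallest possible.

Degenerate singlet soft masses for $n\ge2$, non-holomorphic soft terms and higher-dimensional operators are not covered. The matching of running masses to pole masses, and the test of vacuum stability, remain tasks for the spectrum calculator. If the VEVs are taken from a loop-corrected potential, $D_\alpha$, $m_{H_2}^2$ and $\xi^S_p$ should be listed as further entries. Parts (a) and (c) then hold with the same proof, since stationarity was used only in eq. (4).

The Theorem concerns exact parameters. A numerical code must decide which entries vanish, and part (d) shows that discontinuities cannot be avoided altogether. The format is a proposal and has not yet been implemented.

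## A PDG Codes and Extensions

Charged and coloured states use the SLHA2 codes of the RPV case. Neutral states are numbered by increasing mass, so a code carries no information on flavour or CP. The scheme of [4] is an alternative when the states have a definite character.

| States | $n=0$ | First singlet | Further states, $j=1,2,\dots$ |
|---|---|---|---|
| Neutral fermions | 12, 14, 16, 1000022, 1000023, 1000025, 1000035 | 1000045 | $9900002+100j$ |
| Neutral scalars | 25, 35, 36, 1000012, 1000014, 1000016, 1000017, 1000018, 1000019 | 45, 46 | $9900001+100j$ |

## References

[1] P. Skands et al., hep-ph/0311123.

[2] B. C. Allanach et al., *SUSY Les Houches Accord 2*, arXiv:0801.0045.

[3] F. Mahmoudi et al., arXiv:1008.0762.

[4] L. Basso et al., arXiv:1206.4563.

[5] F. Staub, arXiv:1309.7223.

[6] M. Bisset, O. C. W. Kong, C. Macesanu and L. H. Orr, hep-ph/9811498; O. C. W. Kong, hep-ph/0205205.

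[7] A. Dedes, S. Rimmer, J. Rosiek and M. Schmidt-Sommerfeld, hep-ph/0506209.

[8] B. C. Allanach and M. A. Bernhardt, arXiv:0903.1805.

[9] S. Davidson and J. Ellis, hep-ph/9609451; S. Davidson, hep-ph/9808425.

[10] O. Lebedev, hep-ph/0209023; H. K. Dreiner, J. S. Kim, O. Lebedev and M. Thormeier, hep-ph/0703074.

[11] I. P. Ivanov and C. C. Nishi, arXiv:1309.3682.

[12] E. Hubert and G. Labahn, Found. Comput. Math. 13 (2013) 479; see also P. Bürgisser, M. L. Doğan, V. Makam, M. Walter and A. Wigderson, arXiv:2102.07727.

[13] N. Dym, H. Lawrence and J. W. Siegel, arXiv:2402.16077.

[14] D. E. López-Fogliani and C. Muñoz, hep-ph/0508297.

[15] U. Ellwanger, C. Hugonie and A. M. Teixeira, arXiv:0910.1785.

[16] M. J. S. Yang, arXiv:2603.08071.

[17] W. Grimus and L. Lavoura, hep-ph/0008179; J. A. Casas and A. Ibarra, hep-ph/0103065.

[18] S. Dimopoulos and D. Sutter, hep-ph/9504415; H. E. Haber, hep-ph/9709450.

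[19] A. S. Schwarz, Amer. Math. Soc. Transl. (2) 55 (1966) 49; S. Smale, J. Complexity 3 (1987) 81.

[20] G. Kempf and L. Ness, Lecture Notes in Math. 732 (1979) 233; A. D. King, Quart. J. Math. 45 (1994) 515, section 6; D. Cox, J. Little and H. Schenck, *Toric Varieties* (AMS, 2011), chapter 14.
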